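\documentclass[aps,onecolumn,showpacs,showkeys]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ein}{\mathrm{Ein}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Smooth black necklaces in de Sitter spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vacuum Einstein equation with positive cosmological constant has smooth static \emph{black necklace} solutions in every dimension $D\ge5$. The black hole horizon has topology $S^1\times S^{D-3}$ and swells into $p$ identical pearls, where $p$ is any sufficiently large integer. Unlike the black chain of pearls, these solutions have no naked or conical singularities. They come from a gluing theorem which bends a Kaluza-Klein black hole into a circle, with radius fixed by its ratio of tension to mass. The number of pearls is a hair: arbitrarily many necklaces with different $p$ share the same horizon area or the same temperature.
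\end{abstract}
\pacs{04.50.Gh, 04.20.Jb, 04.70.Bw}
\keywords{black hole, horizon topology, de Sitter spacetime, gluing}
\maketitle

Static asymptotically flat vacuum black holes are spherical in every dimension \cite{unique}, and a black ring has to spin in order to resist its own tension \cite{ER}. A positive cosmological constant supplies another outward force. It is natural to ask which horizon shapes this force can hold at rest.

Following Chu and Dai \cite{CD}, Zhao \cite{Zhao} considered the 5D Einstein metric
\[
ds^2=dz^2+\cos^2(z/\ell)\,ds_4^2 ,
\]
with $ds_4^2$ the Schwarzschild-de Sitter metric of mass $M$. Over several periods in $z$ its horizon is a chain of pearls joined at nodes. Every node is a naked singularity, since the Kretschmann scalar is $40\ell^{-4}+48M^2r^{-6}\cos^{-4}(z/\ell)$. Zhao proposed the number of pearls as a new hair, and asked whether a closed chain, or black necklace, exists.

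Static de Sitter rings of \emph{uniform} thickness were later obtained by matched asymptotic expansion \cite{CER,AO} and at large $D$ \cite{largeD}. Straight non-uniform strings, which branch off at the Gregory-Laflamme threshold \cite{GL}, were found perturbatively and numerically for zero cosmological constant \cite{NUBS}. B\"ohm's metrics give static solutions with non-round spherical horizons \cite{GHP}. In 4D, static de Sitter binaries were found numerically \cite{DGSW}, and gluing proofs now give two \cite{LR} or any number \cite{McC} of small, separate, spherical black holes. We know of no earlier construction of a regular necklace.

In this article we construct one. Put $n=D-2\ge3$. A Riemannian $S^1\times S^{n-1}$ has a harmonic map to the circle that induces an isomorphism on $\pi_1$, and this map is unique up to isometries of the circle. We call the manifold a \emph{necklace of $p$ pearls} if the map is a fibration by spheres whose area is a Morse function with exactly $p$ maxima. The \emph{contrast} is the ratio of the largest area to the smallest. Both $p$ and the contrast are isometry invariants.

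\begin{theorem}\label{main}
Let $D\ge5$ and $\ell>0$. There is $\sigma_0>1$ such that, for each $\sigma\in(1,\sigma_0)$ and all sufficiently large $p$, the equation $\Ric=(D-1)\ell^{-2}g$ has a static solution $-V^2dt^2+\gamma$ with the following properties.

(i) Space is a closed $(D-1)$-ball with an open solid ring removed. The solution is smooth, $V>0$ in the interior, and both boundary components are regular non-degenerate Killing horizons.

(ii) The inner horizon is a necklace of $p$ pearls with contrast $\sigma$. The solution is invariant under $D_p\times O(D-3)$, and the dihedral group $D_p$ permutes the pearls.

(iii) As $p\to\infty$ the solutions converge to the de Sitter static patch away from a circle of radius $R<\ell/\sqrt{D-2}$.
\end{theorem}

Let $A$ be the area of the inner horizon, and let $T$ be the ratio of its temperature to that of the outer, cosmological, horizon.

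\begin{theorem}\label{hair}
Fix $D\ge5$ and $\ell$. At least one of the quantities $T$ and $1/A$ has the following property. For every $N$, each sufficiently large value of it is shared by $N$ smooth static necklaces with different numbers of pearls.
\end{theorem}

We first construct non-uniform strings and prove a non-degeneracy property for them, and then bend them into a circle. The scheme of solving modulo a cokernel and then balancing forces is the usual one, and is used in \cite{LR,McC} for pointlike black holes. Here the model geometry is only periodic, it collapses along the ring, and it is not known explicitly.

We work with the Euclidean metric $g=V^2d\tau^2+\gamma$. All tensors are invariant under the group $O(2)$ of translations and reflections of $\tau$. A horizon of surface gravity $\kappa$ is regular when $g$ is smooth there with $\tau$ of period $2\pi/\kappa$. Indeed, $g$ is then analytic \cite{DK}, and replacing rotations of the normal plane by boosts gives a bifurcate Killing horizon. Invariant tensors do not see the period, so we may use a different one near each horizon, as in \cite{McC}.

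We write $\Delta=\nabla^a\nabla_a$, and $\Delta_L$ for the Lichnerowicz operator. On a Ricci-flat space, $\Delta_L=-\Delta-2\mathring R$ with $(\mathring Rh)_{ab}=R_{acbd}h^{cd}$. Given a reference metric $\tilde g$, the Einstein-DeTurck operator \cite{HKW} is
\begin{equation}\label{DT}
\Phi(g)=2\Ric(g)-2(D-1)\epsilon^2g-\mathcal L_Wg,\qquad W^a=g^{bc}(\Gamma^a_{bc}-\tilde\Gamma^a_{bc}),
\end{equation}
where $\epsilon=1/\ell$, or $\epsilon=0$ in the Ricci-flat case. Its linearization at $\tilde g$ is $\Delta_L-2(D-1)\epsilon^2$. Its $C^{2,1/2}$ zeros are smooth, and by the Bianchi identity they satisfy
\begin{equation}\label{W}
\Delta W+\Ric(W)=0 .
\end{equation}

The objects to be bent are the following. A \emph{seed} is the Euclidean section $(X,g_X)$ of a static Ricci-flat black hole with compact non-degenerate horizon. Its single end has coordinates $x\in\mathbb R^n$, $\tau\in\mathbb R/\beta\mathbb Z$, $z\in\mathbb R/L\mathbb Z$, and with $r=|x|$,
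\begin{equation}\label{asym}
g_X=g_\flat+r^{2-n}C+O(r^{3/2-n}),\qquad C=\frac{\mu+\nu}{n}\,g_\flat-\mu\,d\tau^2-\nu\,dz^2,\qquad \mu,\nu>0 .
\end{equation}
Here $g_\flat=d\tau^2+dz^2+dx^2$. Up to a common factor, $\mu$ and $\nu$ are the mass per unit length and the tension \cite{HO}. We denote the diagonal entries of $C$ by $C_\tau,C_z,C_x$, so that $C_\tau+C_z=-(n-2)C_x$. We require that $O(2)$, the reflection $z\to-z$ and $O(n)$ act isometrically on $X$, and that $z$ extends to an equivariant map $X\to\mathbb R/L\mathbb Z$. Let $G=O(2)\times\mathbb Z_2\times O(n-1)$ be the subgroup fixing $x_1$, and let $\Omega=|S^{n-1}|$.

Extend $r$ to an invariant function $r\ge1$. Fix a radial cutoff $\zeta$ supported in the end and equal to $1$ for large $r$. The space $C^j_\delta$ has norm
\[
\|h\|_{j,\delta}=\sup_x\, r(x)^\delta\,\|h\|_{C^{j,1/2}(B_x)} .
\]
Here $B_x$ is a ball whose radius is a small fixed multiple of $r(x)$, taken with the circles unwrapped, and derivatives are measured in units of $r(x)$. Thus every derivative, including $\partial_z$, gains a factor $1/r$. Our $O$ symbols include such derivative bounds. Let $\mathcal E$ be the direct sum of $C^2_{n-3/2}$ and the tensors $\zeta r^{2-n}C'$ with $C'$ constant.

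\begin{lemma}\label{fred}
On a seed, $\Delta$ acting on tensors of any type is an isomorphism $C^2_\delta\to C^0_{\delta+2}$ for $0<\delta<n-2$, and an isomorphism $\mathcal E\to C^0_{n+1/2}$. Between these spaces $\Delta_L$ is Fredholm of index zero, with one and the same kernel. The kernel consists of transverse traceless (TT) tensors and is $L^2$-orthogonal to the range.
\end{lemma}

\begin{proof}
For large $r$ we have $-\Delta r^{-\delta}\gtrsim r^{-\delta-2}$. Kato's inequality then gives
\[
\sup r^\delta|h|\lesssim\|\Delta h\|_{0,\delta+2}+\sup_{r\le r_1}|h|
\]
for Dirichlet problems on large domains, with $r_1$ fixed. The last term can be dropped. Otherwise a limit would be a nonzero decaying solution of $\Delta h=0$, for which $|h|^2$ is subharmonic. Exhaustion and Schauder estimates give the first isomorphism.

For a source in $C^0_{n+1/2}$, take $\delta=n-5/2$. The Cartesian components of the solution satisfy $\Delta_\flat h=O(r^{-n-1/2})$. By the Newtonian potential formula, their $z$-average is $C'r^{2-n}+O(r^{3/2-n})$. The rest is bounded by $L\sup|\partial_zh|=O(r^{3/2-n})$. Schauder estimates give the second isomorphism.

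The curvature is $O(r^{-n})$, so $\mathring R$ is a compact perturbation, and iteration puts every decaying kernel element in $\mathcal E$. Its trace and divergence are decaying solutions of $\Delta(\cdot)=0$, so they vanish. Orthogonality follows by integration by parts.
\end{proof}

The form of $C$ gives $\Delta x_1=O(r^{1/2-n})$. Hence there is a harmonic function $F=x_1+O(r^{5/2-n})$. Its Hessian
\[
u_0=\nabla^2F=O(r^{1-n})
\]
lies in the kernel of $\Delta_L$ and is odd in $x_1$. It represents a translation of the black hole, and it is nonzero because $C\neq0$. We call a seed \emph{regular} if the $G$-invariant kernel is spanned either by $u_0$ alone, or by $u_0$ and one tensor $u_1$, even in $x_1$, with
\begin{equation}\label{J}
J(u_1):=\int_X\langle D\Ric(dz^2),u_1\rangle\ne0 .
\end{equation}

To produce regular seeds we need the low spectrum of the Schwarzschild-Tangherlini space $Y=\mathbb R^2\times S^{n-1}$, with
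\[
g_Y=f\,d\tau^2+f^{-1}dr^2+r^2d\Omega^2,\qquad f=1-r^{2-n}.
\]
Its negative mode is well known \cite{GPY,neg}. We must also exclude non-spherical modes, so we give a full proof. In isotropic coordinates, $Y\times S^1$ is a seed with $\nu=1/(n-2)$ and $\mu=(n-1)\nu$. Until the end of the next proof, $r$ denotes the area radius.

\begin{lemma}\label{spec}
Consider $\Delta_L$ on $O(2)\times O(n-1)$-invariant symmetric tensors on $Y$. Its lowest eigenvalue $-k^2$ is negative and simple. The eigentensor $H$ is $O(n)$-invariant and decays exponentially, and it can be normalized so that its trace along the horizon is $-2$. The decaying kernel is spanned by $u_0$.
\end{lemma}

\begin{proof}
Let a prime denote the derivative with respect to the distance $l$ from the horizon. Put $V=\sqrt f$, $\alpha=V'/V$ and $\varrho=r'/r$. The sectional curvature is $(n-1)\alpha\varrho$ in the $\tau r$ plane, and $-\alpha\varrho$ in the planes spanned by $\partial_\tau$ or $\partial_r$ and an angular direction. Let $\psi$ and $\chi$ be the $\tau\tau$ and $rr$ components of $h$ in an orthonormal frame. They are smooth even functions of $l$, and they agree at $l=0$.

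\emph{A negative eigenvalue exists.} For the $O(n)$-invariant trace-free tensor with $\psi=\chi=r^{-n}$, the integral $\int\langle\Delta_Lh,h\rangle$ is a positive multiple of
\[
\int_1^\infty\Big[f(\partial_r\psi)^2+(n+1)\big(r^{-2}-(n-1)r^{-n}\big)\psi^2\Big]r^{n-1}dr=\frac3{n+2}+\frac1{2n}-1<0 .
\]
The curvature decays, so the negative spectrum is discrete. By Kato's inequality, decaying eigentensors with negative eigenvalue decay exponentially.

\emph{A closed system.} Let $h$ decay and satisfy $\Delta_Lh=\lambda h$ with $\lambda\le0$. As in Lemma~\ref{fred}, $h$ is TT. Its angular trace is therefore $-\psi-\chi$. If $v$ denotes its mixed radial-angular part, the radial divergence is
\begin{equation}\label{div}
\chi'+\alpha(\chi-\psi)+\varrho(n\chi+\psi)+\mathrm{div}_S\,v=0 .
\end{equation}
The relevant components of $\Delta h$ and $\mathring Rh$ are
\begin{align*}
(\Delta h)_{\hat\tau\hat\tau}&=\Delta\psi-2\alpha^2(\psi-\chi),& (\mathring Rh)_{\hat\tau\hat\tau}&=\alpha\varrho(n\chi+\psi),\\
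(\Delta h)_{\hat r\hat r}&=\Delta\chi+2\alpha^2(\psi-\chi)-2\varrho^2(n\chi+\psi)-4\varrho\,\mathrm{div}_S\,v,& (\mathring Rh)_{\hat r\hat r}&=\alpha\varrho(n\psi+\chi).
\end{align*}
Eliminate $v$ by (\ref{div}) and use $\Delta r^2=r^2(2n\varrho^2+4\alpha\varrho)$. This gives
\begin{equation}\label{sys}
\begin{aligned}
\Delta\psi-2\alpha(\alpha-\varrho)\psi+2\alpha(\alpha+n\varrho)\chi+\lambda\psi&=0,\\
r^{-2}\Delta(r^2\chi)-2\alpha(\alpha-\varrho)\chi+2\big(\alpha^2+(n-2)\alpha\varrho+\varrho^2\big)\psi+\lambda\chi&=0 .
\end{aligned}
\end{equation}
Both coupling coefficients are positive, so a maximum principle is available.

\emph{A positive solution.} Write $F=F_1(l)\cos\vartheta$, with $\vartheta$ the polar angle. Then
\[
F_1''+(\alpha+(n-1)\varrho)F_1'=(n-1)F_1/r^2,
\]
so $F_1>0$, $F_1'>0$ for $l>0$, and $F_1'\to1$ at infinity. The radial profiles of $u_0$ are $\psi_1=\alpha F_1'$ and $\chi_1=F_1''$. Differentiating the equation for $F_1$ gives
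\[
(Vr^{n+1}\chi_1)'=Vr^{n+1}\Big(\alpha^2+\frac{2\alpha\varrho}{n-2}\Big)F_1'>0 .
\]
Hence $\psi_1,\chi_1\gtrsim r^{1-n}$ everywhere, including the horizon.

\emph{Decay when $\lambda=0$.} We claim that $h=o(r^{1-n})$ after subtracting a multiple of $u_0$. We have $h\in\mathcal E$, and the TT conditions force the $r^{2-n}$ term to vanish. Then $\Delta_\flat h=O(r^{3/2-2n})$, and the multipole expansion gives
\[
h=C^m\partial_mr^{2-n}+O(r^{1/2-n})
\]
with constant tensors $C^m$. The divergence condition says that $C^m_{ij}+C^j_{im}=2c_i\delta_{jm}$ for some vector $c$. This determines $C^m_{ij}$ from $c$, and the trace condition determines $C^m_{\tau\tau}$. By symmetry $c$ is parallel to the $x_1$ axis. The leading term is thus fixed by one number, which is nonzero for $u_0$. This proves the claim.

\emph{No non-spherical modes.} We may now assume $h=o(r^{1-n})$ for every $\lambda\le0$. Project (\ref{sys}) on a spherical harmonic of degree $j\ge1$, and keep the names $\psi,\chi$ for the radial profiles. Let $m\ge0$ be the least number such that
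\[
w_1=m\psi_1-\psi\ge0,\qquad w_2=m\chi_1-\chi\ge0 .
\]
Suppose $m>0$. Then both $w_i$ are positive near infinity, and one of them has a zero. Since $j\ge1$ and $\lambda\le0$, the pair $(w_1,w_2)$ satisfies the projected system with $\le$ in place of $=$. The strong maximum principle excludes a zero at $l>0$.

At $l=0$ both would vanish. Add the first inequality to $r^2$ times the second. The unbounded coefficients combine into $2\alpha^2(r^2-1)(w_1-w_2)$, and $\alpha^2(r^2-1)$ is bounded. So $w=w_1+r^2w_2$ satisfies $\Delta w\le\mathrm{const}\cdot w$ near the horizon, and the strong maximum principle on $Y$ excludes this case too. Hence $m=0$. Applying the same argument to $-h$ shows that the projection vanishes.

It follows that $h$ minus its $O(n)$-average has $\psi=\chi=0$. For this difference, (\ref{div}) gives $\mathrm{div}_Sv=0$. By $O(n-1)$-invariance $v$ is then a multiple of $\sin^{2-n}\!\vartheta\,d\vartheta$ on each sphere, so $v=0$ by smoothness. The angular part is now an invariant TT tensor on each sphere. Its norm is a multiple of $\sin^{1-n}\!\vartheta$, so it vanishes as well. Thus $h$ is $O(n)$-invariant.

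\emph{Spherical modes.} Any smooth $O(n)$-invariant TT solution, decaying or not, is analytic in $l$. Suppose it is nonzero and $\psi(0)=0$, with leading terms $(\psi,\chi)=(\psi_*,\chi_*)l^i$, $i\ge1$. The sum of the equations (\ref{sys}) gives $\psi_*+\chi_*=0$, while (\ref{div}) gives $\psi_*=(i+1)\chi_*$. This is impossible. So for each $\lambda$ such solutions are determined by $\psi(0)$. This proves that $-k^2$ is simple, and we normalize $H$ by $\psi(0)=1$.

For $\lambda=0$ one such solution is $g_Y-(n+1)\nabla^2F_0$, where $F_0'=(r^n-1)/(nVr^{n-1})$, so that $\Delta F_0=1$. It has $\psi\to1$ at infinity. Hence there is no decaying spherical zero mode.
\end{proof}

We can now construct the non-uniform strings of \cite{NUBS}, together with the properties needed for bending them.

\begin{proposition}\label{nubs}
There is a smooth family of seeds $g_s$, $|s|<s_0$, on $Y\times S^1$, with fixed $\beta$ and with $L(0)=2\pi/k$, such that
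\begin{equation}\label{gs}
g_s=g_Y+dz^2+sH\cos y+O(s^2),\qquad y=2\pi z/L(s).
\end{equation}
They are regular for $s\ne0$, and for some $c_1>0$,
\begin{equation}\label{munu}
\mu=\frac{n-1}{n-2}+c_1s^2+O(s^3),\qquad \nu=\frac1{n-2}-c_1s^2+O(s^3).
\end{equation}
\end{proposition}

\begin{proof}
Take $\epsilon=0$ and $\tilde g=g_Y+\omega^{-2}dy^2$ in (\ref{DT}). The map $(\omega,h)\mapsto\Phi(\tilde g+h)$ is smooth from a neighborhood of $(k,0)$ in $\mathbb R\times\mathcal E$ to $C^0_{n+1/2}$, and it vanishes at $h=0$. Its linearization is $\Delta_L^Y-\omega^2\partial_y^2$ on components tangent to $Y$, and $-\Delta$ on the others. By Lemma~\ref{spec} and Fourier expansion in $y$, the $G$-invariant kernel at $\omega=k$ is spanned by $u_0$ and $H\cos y$.

Restrict to tensors that are also $O(n)$-invariant. The kernel is then spanned by $H\cos y$, and the index is zero. The $\omega$-derivative of the linearization sends $H\cos y$ to $2kH\cos y$, which is not in the range. These are the hypotheses of the Crandall-Rabinowitz theorem \cite{CR}. It gives a smooth curve of zeros with $h=sH\cos y+O(s^2)$ in $\mathcal E$.

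For small $s$ the operator in (\ref{W}) is a small perturbation of the isomorphism in Lemma~\ref{fred}, so $W=0$. Hence $g_s$ is Ricci-flat and $z=y/\omega$ is harmonic. The equation $W=0$ at order $r^{1-n}$ gives $2C_x=\tr\,C$, which is the form (\ref{asym}).

Next integrate Bochner's identity $\frac12\Delta|dz|^2=|\nabla dz|^2$, using $\nabla dz=-\frac12skH\sin y+O(s^2r^{1-n})$. We get
\[
\tfrac12(n-2)\Omega\beta L\,C_z=\int_X|\nabla dz|^2,\qquad\text{so}\qquad C_z=c_1s^2+O(s^3),\quad c_1>0 .
\]
Let a dot denote $\partial_s$ at fixed $y$. The 1-form $\mathrm{div}\,\dot g-d\,\tr\,\dot g$ is divergence-free, because the scalar curvature vanishes for all $s$. By (\ref{asym}), its radial component is $-(\dot C_x+C_z\dot L/L)\partial_rr^{2-n}+o(r^{1-n})$. Hence $\dot C_x=-C_z\dot L/L=O(s^2)$, which is the first law. Since $\nu=C_x-C_z$ and $\mu=(n-1)C_x+C_z$, this proves (\ref{munu}).

Finally, split the $G$-invariant kernel of $\Delta_L$ for $g_s$ by parity in $x_1$. Each part has dimension one at $s=0$, and so at most one for small $s$. The odd part is spanned by $u_0$. If the even part is nonzero, it is spanned by some $u_1=H\cos y+O(s)$ in $\mathcal E$. Because $z$ is harmonic,
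\[
2D\Ric(dz^2)_{ab}=\Delta_L(dz^2)_{ab}=-2\nabla_c\nabla_az\,\nabla^c\nabla_bz-2R_{acbd}\nabla^cz\nabla^dz=-sk^2H_{ab}\cos y+O(s^2r^{-n}).
\]
Thus $2J(u_1)=-sk^2\|H\cos y\|_{L^2}^2+O(s^2)$, which is nonzero for small $s\neq0$.
\end{proof}

We turn to the bending. Let $g_s$ be any family of seeds on a fixed manifold such that $\beta,L,\mu,\nu$ and the remainder in (\ref{asym}) depend continuously on $s$. We keep the seed at unit size and let $\ell$ be large; the final solution can be rescaled to any $\ell$. Euclidean de Sitter space is the round sphere
\[
g_\ell=\ell^2\big(\xi_1^2d\varphi_1^2+\xi_2^2d\varphi_2^2+g_{S^n}\big),\qquad \xi\in S^n\subset\mathbb R^{n+1},\quad \xi_1,\xi_2\ge0 .
\]
The angle $\varphi_1$ is Euclidean time, and $\xi_1=0$ is the cosmological horizon. The point $\xi=(\cos\theta,\sin\theta,0,\dots,0)$ describes a static circle of radius $\ell\sin\theta$. We keep $\theta$ in a compact subinterval of $(0,\pi/2)$ whose interior contains the values $\arctan\sqrt{\nu/\mu}$.

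Introduce a further parameter $b$ with $|b|\le p^{-3/4}$, and define $\ell,\tau,z$ by
\begin{equation}\label{ell}
2\pi\ell\sin\theta=pL\sqrt{1+b},\qquad \tau=\ell\cos\theta\,\varphi_1,\qquad \sqrt{1+b}\,z=\ell\sin\theta\,\varphi_2 .
\end{equation}
Then $z$ has period $pL$, and $\epsilon=1/\ell$ is comparable to $1/p$. Let $x$ be normal coordinates for $\ell^2g_{S^n}$ at the chosen point, with $x_1$ pointing towards increasing $\theta$. Put $e=|b|+\epsilon r$. For a small fixed $c>0$ and $\epsilon r\le2c$,
\[
g_\ell=g_\flat+b\,dz^2+\epsilon q_\theta+O(e^2),\qquad q_\theta=2x_1(-\tan\theta\,d\tau^2+\cot\theta\,dz^2).
\]
Let $\eta=\eta(\epsilon r)$ be a cutoff equal to $1$ for $\epsilon r\le c$ and to $0$ for $\epsilon r\ge2c$. We glue the $p$-fold cyclic cover of $X$ to the sphere by setting
\begin{equation}\label{app}
\tilde g=\begin{cases}g_s+b\,dz^2+\zeta\,(g_\ell-g_\flat-b\,dz^2)&\text{where }\epsilon r\le c,\\[2pt] g_\ell+\eta\,(g_s-g_\flat)&\text{outside the region }\zeta\ne1.\end{cases}
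\end{equation}
The two expressions agree on the overlap. From now on, tensors are invariant under $O(2)\times D_p\times O(n-1)$, so near the black hole they descend to $G$-invariant tensors on $X$. We extend $r$ as the constant $2c\ell$ over the rest of the sphere, and define the norms $\|\cdot\|_{j,\delta}$ as before.

\begin{theorem}\label{glue}
Suppose that $g_{s_*}$ is regular, and let $I$ be a sufficiently short closed interval around $s_*$. For all large $p$ there is a compact connected set $Z_p$ of parameters $(s,\theta,b)$, projecting onto $I$, with the following property. For each point of $Z_p$ there is a static solution $g$ of $\Ric=(D-1)\epsilon^2g$, with regular horizons and depending continuously on that point, such that
\begin{equation}\label{est}
\|g-\tilde g\|_{2,1/4}\lesssim p^{-3/4},\qquad \tan^2\theta=\frac\nu\mu+O(p^{-1/2}).
\end{equation}
\end{theorem}

\begin{proof}
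We treat the case of a two-dimensional kernel. In the other case, set $b=0$ and omit everything carrying the index $1$. Constants are uniform in $p,s,\theta,b$.

\emph{The error.} The tensor $E=\Ric(\tilde g)-(D-1)\epsilon^2\tilde g$ vanishes for $\epsilon r\ge2c$, and
\begin{equation}\label{err}
E=O(r^{-n}e)\quad\text{everywhere},\qquad E=D\Ric_{g_s}(b\,dz^2+\epsilon\zeta q_\theta)+O(r^{-n}e^2)\quad\text{for }\epsilon r\le c .
\end{equation}
On a fixed compact part of $X$ this is Taylor's formula. Where $\zeta=\eta=1$, put
\[
\Theta(w)=\Ric(g_s+w)-\Ric(g_\flat+w).
\]
Then $E=\Theta(g_\ell-g_\flat)+O(\epsilon^2r^{2-n})$. We have $\Theta(0)=0$, and the first two derivatives of $\Theta$ are $O(r^{-n})$ in the scale-invariant norms. Also $D\Ric_{g_\flat}$ annihilates $dz^2$ and $q_\theta$. Taylor's formula again gives (\ref{err}). Where $c\le\epsilon r\le2c$, the bound $E=O(r^{-n})$ is immediate. As $n\ge3$, we conclude that $\|E\|_{0,9/4}\lesssim p^{-3/4}$.

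\emph{The linear problem.} Choose compactly supported $G$-invariant tensors $v_0,v_1$ on $X$, respectively odd and even in $x_1$, with $\int_X\langle v_i,u_j\rangle=\delta_{ij}$ at $s=s_*$. By Lemma~\ref{fred}, the operator
\begin{equation}\label{border}
(h,a_0,a_1)\mapsto\Big(\Delta_Lh-\sum a_iv_i,\ \int_X\langle h,v_0\rangle,\ \int_X\langle h,v_1\rangle\Big)
\end{equation}
is invertible for $g_{s_*}$. It is therefore invertible for all $s\in I$ if $I$ is short. For these $s$, define $u_1\in\mathcal E$ as the tensor part of the preimage of $(0,0,1)$. It is even, and $\Delta_Lu_1\in\mathbb Rv_1$. We keep $u_0=\nabla^2F$. Shrinking $I$, we may assume that $J(u_1)$ and $\int_X\langle u_0,v_0\rangle$ stay away from zero.

Let $P=\Delta_L^{\tilde g}-2(D-1)\epsilon^2$. We claim that for large $p$ the problem
\[
Ph-\sum a_iv_i=S,\qquad\int_X\langle h,v_i\rangle=0
\]
has a unique solution, and that $\|h\|_{2,1/4}+|a|\lesssim\|S\|_{0,9/4}$.

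The operator $1-\Delta$ is invertible on invariant tensors. This follows from the Lax-Milgram lemma for the measure $V\,d\mathrm{vol}_\gamma$, and from elliptic regularity with the appropriate period near each horizon. So the problem has index zero, and only the estimate needs proof.

Suppose the estimate fails. Then there is a sequence with $p\to\infty$, $\|h\|_{2,1/4}+|a|=1$ and $\|S\|_{0,9/4}\to0$. On compact subsets of $X$ a subsequence converges to an element of the kernel of (\ref{border}). So $a\to0$, and $h\to0$ locally. By the Schauder estimates, $r^{1/4}|h|$ stays away from zero at some points whose radii $r_p$ tend to infinity.

Rescale lengths by $r_p$ and multiply $|h|$ by $r_p^{1/4}$. A subsequence converges to a nonzero limit with $|h|\lesssim r^{-1/4}$. The limit is independent of $z$, because $L/r_p\to0$. There are two cases.

If $\epsilon r_p\to0$, its components are harmonic on $\mathbb R^n\setminus\{0\}$. Since $0<1/4<n-2$, they vanish.

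Otherwise the limit solves $Ph=0$ on a round $S^D$ minus a torus of codimension $n$. The singularity is removable, again because $1/4<n-2$. On the unit sphere, $P=-\Delta+2$ on trace-free tensors and $P=-\Delta-2(D-1)$ on the trace. The number $2(D-1)$ lies strictly between the consecutive eigenvalues $D$ and $2(D+1)$ of $-\Delta$. So the limit vanishes in this case too, and the claim follows.

\emph{The nonlinear problem.} Write $\Phi(\tilde g+h)=2E+Ph+Q(h)$. For small $h$ and $\hat h$,
\[
\|Q(h)-Q(\hat h)\|_{0,5/2}\lesssim\big(\|h\|_{2,1/4}+\|\hat h\|_{2,1/4}\big)\|h-\hat h\|_{2,1/4}.
\]
The contraction principle gives $(h,a)$ with
\begin{equation}\label{red}
2E+Ph+Q(h)=\sum a_iv_i,\qquad \int_X\langle h,v_i\rangle=0,\qquad\|h\|_{2,1/4}\lesssim p^{-3/4}.
\end{equation}
For fixed $p$, the glued spaces for nearby parameters are identified by equivariant diffeomorphisms, and the data then vary continuously. Hence $(h,a)$ is continuous in $(s,\theta,b)$.

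\emph{The obstructions.} Pair (\ref{red}) with $\eta(2\epsilon r)u_j$ on $(X,g_s)$, for $j=0,1$. Since $u_j=O(r^{1-n+j})$, the measure $|u_j|\,d\mathrm{vol}$ is bounded by a multiple of $r^jdr$. The term $\Delta_L^{g_s}h$ can be integrated by parts. It leaves only derivatives of the cutoff, because $\Delta_Lu_0=0$, $\Delta_Lu_1\in\mathbb Rv_1$ and $\int_X\langle h,v_1\rangle=0$.

The contributions of $Q(h)$, of $(P-\Delta_L^{g_s})h$, of these cutoff terms and of the remainder in (\ref{err}) are respectively of order at most
\[
p^{-3/2}\int_1^\infty r^{j-5/2}dr,\qquad p^{-3/4}\int_1^pe\,r^{j-9/4}dr,\qquad p^{j-2},\qquad\int_1^pe^2r^{j-n}dr .
\]
All four are $O(p^{-3/2})$ for $j=0$ and $O(p^{-1})$ for $j=1$. In the main term of (\ref{err}), parity shows that $dz^2$ pairs only with $u_1$, and $q_\theta$ only with $u_0$. Removing the cutoff from these two integrals costs less than the errors above. Therefore
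\begin{equation}\label{obs}
a_0\int_X\langle u_0,v_0\rangle=2\epsilon\mathcal F+O(p^{-3/2}),\qquad a_1=2bJ(u_1)+O(p^{-1}),
\end{equation}
where $\mathcal F=\int_X\langle D\Ric(\zeta q_\theta),\nabla^2F\rangle$.

\emph{The force.} Since $\nabla^2F$ is trace-free, we may replace $\Ric$ by the Einstein tensor $\Ein$ in $\mathcal F$. By the linearized Bianchi identity, $\mathcal F$ is then the flux at infinity of $D\Ein_{g_s}(q_\theta)(\partial_1,\cdot)$. Put $\phi=r^{2-n}$. Up to $O(r^{1/2-n})$, we have $D\Ein_{g_s}(q_\theta)=D^2\Ein_{g_\flat}(\phi C,q_\theta)$.

To compute the flux, put $d_1=-\tan\theta$ and $d_2=\cot\theta$, and consider the metric
\[
e^{2U_1}d\tau^2+e^{2U_2}dz^2+e^{2w}dx^2,\qquad U_1=\tfrac\iota2C_\tau\phi+\epsilon d_1x_1,\quad U_2=\tfrac\iota2C_z\phi+\epsilon d_2x_1,\quad w=\tfrac\iota2C_x\phi ,
\]
with $\iota$ an auxiliary parameter. The coefficient of $\iota\epsilon$ in its Einstein tensor differs from $D^2\Ein_{g_\flat}(\phi C,q_\theta)$ by $D\Ein_{g_\flat}$ of some tensor. Such a term has no flux, as one sees by cutting the tensor off inside the sphere of integration.

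Let $U=U_1+U_2$, and take derivatives with respect to $e^{2w}dx^2$. Then
\[
\Ric_{ij}=\Ric(e^{2w}dx^2)_{ij}-\nabla_i\nabla_jU-\partial_iU_1\partial_jU_1-\partial_iU_2\partial_jU_2,
\]
and the trace of $\Ric$ over the two circles is $-\Delta U-|\nabla U|^2$. Set $\Psi=\frac12(d_1\mu+d_2\nu)\phi$ and $\Psi_0=\frac12(d_1+d_2)C_x\phi$. Using $C_\tau+C_z=-(n-2)C_x$, the $\iota\epsilon$ coefficients are
\[
\Ric_{ij}=\delta_{1i}\partial_j\Psi+\delta_{1j}\partial_i\Psi-\delta_{ij}\partial_1\Psi_0,\qquad \tr\,\Ric=2\partial_1(\Psi-\Psi_0).
\]
So the coefficient in $\Ein(\partial_1,\partial_r)$ is $\partial_r\Psi$, and
\begin{equation}\label{force}
\mathcal F=\tfrac12(n-2)\Omega\beta L\,(\mu\tan\theta-\nu\cot\theta).
\end{equation}

\emph{Balancing.} By (\ref{obs}) and (\ref{force}), for large $p$ the function $a_0$ has opposite signs at the two ends of the $\theta$-interval. Likewise $a_1$ has opposite signs at $b=\pm p^{-3/4}$. So $(a_0,a_1)$ has degree $\pm1$ on this rectangle for every $s\in I$. By the Leray-Schauder continuation principle \cite{LS}, a continuous family of maps with nonzero degree and no zeros on the boundary has a compact connected set of zeros joining the two ends of the parameter interval. This is $Z_p$. On it, $g=\tilde g+h$ satisfies $\Phi(g)=0$ and (\ref{est}).

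\emph{Removing the gauge.} Suppose that $W\neq0$ for a sequence $p\to\infty$. Normalize $\|W\|_{2,1/4}=1$, and apply the rescaling argument above to (\ref{W}). The limits on $X$ and on $\mathbb R^n\setminus\{0\}$ satisfy $\Delta W=0$ and vanish as before.

A limit on the unit sphere satisfies $\Delta W+(D-1)W=0$. Its divergence is an eigenfunction of $-\Delta$ with eigenvalue $2(D-1)$, so it is zero. Integration by parts then shows that $W$ is a Killing field. But $W$ is invariant under $O(2)\times O(2)\times O(n-1)$, which contains all coordinate reflections of $\mathbb R^{D+1}$. So it vanishes, a contradiction.

Thus $W=0$ for large $p$, and $g$ is Einstein. It is $O(2)$-invariant, and hence static. It is smooth at the black hole horizon with $\tau$ of period $\beta$, and at the cosmological horizon with $\tau$ of period $2\pi\ell\cos\theta$.
\end{proof}

The vanishing of (\ref{force}) is the thin-string equilibrium condition used in \cite{CER}. Here it arises as the solvability condition for an exact solution.

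We can now read off the shape of the horizon.

\begin{proof}[Proof of Theorem~\ref{main}]
Use the seeds of Proposition~\ref{nubs}. Their horizons are $O(n)$-invariant, so the harmonic map to the circle is a monotone function of $y$. By (\ref{gs}) and Lemma~\ref{spec}, its fibers have area
\[
\Omega\big(1-s\cos y+O(s^2)\big),
\]
with the error measured in $C^2$. Shrink $s_0$. For $0<s<s_0$ this is then a Morse function whose only critical points are $y=0$ and $y=\pi$, by reflection symmetry. The contrast $\sigma(s)=1+2s+O(s^2)$ is smooth and strictly increasing. Let $(1,\sigma_0)$ be its range, choose $s_*$ with $\sigma(s_*)=\sigma$, and apply Theorem~\ref{glue}.

Property (i) and the symmetry follow from the construction. By (\ref{est}), the horizon metric modulo $\mathbb Z_p$ converges to that of $g_s$ in $C^{2,1/2}$, uniformly on $Z_p$. The harmonic map therefore converges in $C^{3,1/2}$, and the area function converges in $C^2$. So for large $p$ the quotient has exactly one pearl, and the horizon has exactly $p$.

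The contrast is continuous on the connected set $Z_p$ and uniformly close to $\sigma(s)$. Hence it equals $\sigma$ at some point, and at these points $s\to s_*$ as $p\to\infty$. Finally, (\ref{app}) and (\ref{est}) give convergence to de Sitter space away from a circle with
\[
\frac{R^2}{\ell^2}=\frac{\nu}{\mu+\nu}=\frac1n\Big(1-\frac{C_z}{C_x}\Big)<\frac1{D-2}. \qedhere
\]
\end{proof}

It remains to compute the area and the temperature. The surface gravities of $\partial_\tau$ are exactly $2\pi/\beta$ and $1/(\ell\cos\theta)$. Let $A_s$ be the horizon area of the seed. Equations (\ref{ell}) and (\ref{est}) give, uniformly on $Z_p$,
\begin{equation}\label{TA}
T=p\,\hat T(s)\,(1+o(1)),\qquad \frac{A}{\ell^n}=p^{1-n}\hat A(s)\,(1+o(1)),
\end{equation}
where
\[
\hat T=\frac L\beta\sqrt{\frac\mu\nu},\qquad \hat A=A_s\Big(\frac{2\pi}L\Big)^n\Big(\frac\nu{\mu+\nu}\Big)^{n/2}.
\]

\begin{proof}[Proof of Theorem~\ref{hair}]
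On the spatial slice of the seed $V$ is harmonic. Equating its fluxes through the horizon and at infinity gives
\[
\frac{2\pi}\beta A_s=\frac{n-2}{2n}\,\Omega L\,\big((n-1)\mu-\nu\big).
\]
Hence $L$ drops out of the product $\hat T^{n-1}\hat A$, and by (\ref{munu})
\begin{equation}\label{prod}
\hat T^{n-1}\hat A\ \propto\ \big((n-1)\mu-\nu\big)\,\mu^{(n-1)/2}\nu^{1/2}(\mu+\nu)^{-n/2}\ \propto\ 1+c_1s^2+O(s^3).
\end{equation}
Since $c_1>0$, one of $\hat T$ and $\hat A$ has nonzero derivative at some $s_*\in(0,s_0)$. Apply Theorem~\ref{glue} there.

Suppose it is $\hat T$. By (\ref{TA}) and the connectedness of $Z_p$, there are constants $0<T_1<T_2$ such that, for all large $p$, the necklaces with $p$ pearls attain every value of $T$ in $[pT_1,pT_2]$. A large value $T$ is then attained for every integer $p\in[T/T_2,T/T_1]$. The number of these integers tends to infinity with $T$. If it is $\hat A$, the same argument applies to $(\ell^n/A)^{1/(n-1)}$.
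\end{proof}

Formula (\ref{prod}) also compares necklaces with rings. Its value at $s=0$ is the leading-order value for the uniform thin ring of \cite{CER}. So a necklace with small $s>0$ and many pearls has a larger horizon area, and hence a larger Bekenstein-Hawking entropy, than that approximation gives for a ring with the same $T$.

Several questions remain open. Our necklaces have many pearls and a small contrast, although the contrast does not decrease as $p$ grows. Theorem~\ref{glue} itself needs no small amplitude. It would give necklaces with thin necks, closer to the picture in \cite{Zhao}, once strongly non-uniform strings are shown to be regular seeds. We have not decided which alternative in Theorem~\ref{hair} holds in a given dimension, and we make no claim about dynamical stability. It would also be interesting to find smooth open chains with many pearls.

\begin{thebibliography}{99}
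\bibitem{unique} W. Israel, Phys. Rev. \textbf{164}, 1776 (1967); G. W. Gibbons, D. Ida and T. Shiromizu, Phys. Rev. Lett. \textbf{89}, 041101 (2002).
\bibitem{ER} R. Emparan and H. S. Reall, Phys. Rev. Lett. \textbf{88}, 101101 (2002).
\bibitem{CD} C.-S. Chu and S.-H. Dai, hep-th/0611325.
\bibitem{Zhao} L. Zhao, \emph{Black chain of pearls in 5D de Sitter spacetime}, arXiv preprint (June 2007).
\bibitem{CER} M. M. Caldarelli, R. Emparan and M. J. Rodr\'iguez, JHEP \textbf{11} (2008) 011, arXiv:0806.1954.
\bibitem{AO} J. Armas and N. A. Obers, arXiv:1012.5081.
\bibitem{largeD} M. Mandlik, arXiv:2011.13351.
\bibitem{GL} R. Gregory and R. Laflamme, Phys. Rev. Lett. \textbf{70}, 2837 (1993).
\bibitem{NUBS} S. S. Gubser, Class. Quantum Grav. \textbf{19}, 4825 (2002); T. Wiseman, Class. Quantum Grav. \textbf{20}, 1137 (2003); E. Sorkin, Phys. Rev. Lett. \textbf{93}, 031601 (2004).
\bibitem{GHP} G. W. Gibbons, S. A. Hartnoll and C. N. Pope, Phys. Rev. D \textbf{67}, 084024 (2003).
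\bibitem{DGSW} \'O. J. C. Dias, G. W. Gibbons, J. E. Santos and B. Way, arXiv:2303.07361.
\bibitem{LR} P. G. LeFloch and L. Rozoy, arXiv:2610.34555 and arXiv:2611.31019.
\bibitem{McC} S. McCormick, arXiv:2612.13691.
\bibitem{DK} D. DeTurck and J. Kazdan, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{14}, 249 (1981).
\bibitem{HKW} D. DeTurck, J. Differential Geom. \textbf{18}, 157 (1983); M. Headrick, S. Kitchen and T. Wiseman, Class. Quantum Grav. \textbf{27}, 035002 (2010).
\bibitem{HO} T. Harmark and N. A. Obers, Class. Quantum Grav. \textbf{21}, 1709 (2004); B. Kol, E. Sorkin and T. Piran, Phys. Rev. D \textbf{69}, 064031 (2004).
\bibitem{GPY} D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D \textbf{25}, 330 (1982).
\bibitem{neg} B. Kol and E. Sorkin, gr-qc/0407058; S. C. Collingbourne, J. Math. Phys. \textbf{62}, 032502 (2021); E. Delay, arXiv:2610.13507.
\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. \textbf{8}, 321 (1971).
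\bibitem{LS} J. Leray and J. Schauder, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51}, 45 (1934).
\end{thebibliography}

\end{document}
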